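\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[The threshold for Adimurthi-Druet extremals]{The threshold for extremals of the Adimurthi-Druet inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adimurthi-Druet inequality on a smooth bounded planar domain depends on a parameter $\alpha\in[0,\lambda_1)$. It has extremals for $\alpha$ near $0$, and Mancini and Thizy proved that it has none for $\alpha$ near $\lambda_1$. We show that all its extremals are bounded by one universal constant. On every domain, the set of parameters with an extremal is then a finite union of compact intervals, which contains $[0,\lambda_1/5]$ and is contained in $[0,\theta\lambda_1]$ for a universal $\theta<1$. Outside this set we compute the best constant. On domains with two axes of Steiner symmetry, and on nearby domains, we prove that an extremal exists if and only if $\alpha\le\alpha^*$, for some threshold $\alpha^*$.
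\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega\subset\R^2$ is a smooth, bounded and connected domain, $\Delta=-\partial_{xx}-\partial_{yy}$, and $\lambda_1$ is the first Dirichlet eigenvalue of $\Delta$ in $\Omega$. For $\alpha\ge0$ we set
\begin{equation}\label{AD}
C_\alpha(\Omega)=\sup_{u\in H^1_0,\ \|\nabla u\|_2=1}\int_\Omega\exp\left(4\pi u^2(1+\alpha\|u\|_2^2)\right)dy\,.
\end{equation}
By Adimurthi-Druet \cite{AD}, this number is finite exactly when $\alpha<\lambda_1$. We study the set
$$\cE=\{\alpha\in[0,\lambda_1)\text{ such that the supremum \eqref{AD} is attained}\}\,.$$
It contains $0$ by Carleson-Chang \cite{CC}, Struwe \cite{Struwe} and Flucher \cite{Flucher}, and all small $\alpha$ by Lu-Yang \cite{LuYang}. Mancini-Thizy \cite{MT} proved that it misses an interval $[\alpha_0,\lambda_1)$, where $\alpha_0$ depends on $\Omega$ in an unspecified way (see Yang \cite{YangSurf} for closed surfaces). We are not aware of any result describing the transition between these two regimes, even on the disk.

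For $a<\lambda_1$, let $g_a(x,\cdot)$ solve $(\Delta-a)g_a(x,\cdot)=4\pi\delta_x$ with zero boundary values, and set
$$H_a(x)=\lim_{y\to x}\left(g_a(x,y)+\log|x-y|^2\right),\quad M(a)=\max_\Omega H_a\,,\quad S(a)=\pi e^{1+M(a)}\,.$$
The function $M$ is increasing and convex, and $M'$ always denotes its left derivative. The parameters $\alpha\in[0,\lambda_1)$ such that
\begin{equation}\label{Crit}
\alpha^2M'(\alpha)^2\le1+\frac{4\pi M'(\alpha)}{S(\alpha)}
\end{equation}
form an interval, as one sees by dividing by $M'(\alpha)^2$. Let $\alpha_\sharp$ be its upper endpoint. A constant is called \emph{universal} if it depends neither on $\Omega$ nor on $\alpha$.

\begin{thm}[Arbitrary domains]\label{Thm1}
There are universal constants $K>0$ and $\theta\in(0,1)$ such that the following holds for every $\Omega$.
\begin{enumerate}
\item Every extremal $u$ for \eqref{AD}, for any $\alpha$, satisfies $\|u\|_\infty\le K$.
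\item The set $\cE$ is a finite union of compact intervals, possibly reduced to points. Moreover $\alpha_\sharp>\lambda_1/5$ and, for some $\varepsilon=\varepsilon(\Omega)>0$,
$$[0,\alpha_\sharp+\varepsilon]\subset\cE\subset[0,\theta\lambda_1]\,.$$
\item We have $C_\alpha(\Omega)\ge|\Omega|+S(\alpha)$ for all $\alpha\in[0,\lambda_1)$, with equality if $\alpha\notin\cE$.
\end{enumerate}
\end{thm}

In particular there is a last parameter with an extremal,
$$\alpha^*=\max\cE\in(\lambda_1/5,\theta\lambda_1]\,.$$
Recall that a domain is Steiner symmetric about a line $L$ if each of its nonempty sections orthogonal to $L$ is a segment centered on $L$.

\begin{thm}[Sharp threshold]\label{Thm2}
There is a universal $\eta>0$ with the following property. Assume that $\Omega_0\subset\Omega\subset R\,\Omega_0$, where $1\le R\le1+\eta$ and $\Omega_0$ is a smooth bounded domain, Steiner symmetric about two distinct lines through the origin. Then \eqref{AD} has an extremal if and only if $\alpha\le\alpha^*$. Moreover $C_\alpha(\Omega)=|\Omega|+S(\alpha)$ if and only if $\alpha\ge\alpha^*$.
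\end{thm}

This covers disks, ellipses and all smooth convex domains with two axes of symmetry. On the unit disk, with $\gamma_E$ Euler's constant and $J_0,Y_0$ the Bessel functions,
$$S(\alpha)=\frac{4\pi e^{1-2\gamma_E}}{\alpha}\exp\left(\frac{\pi Y_0(\sqrt\alpha)}{J_0(\sqrt\alpha)}\right),\qquad\alpha M'(\alpha)=\frac1{J_0(\sqrt\alpha)^2}-1\,,$$
which gives $\alpha_\sharp\approx1.44$, while $\lambda_1\approx5.78$.

We expect $\cE=[0,\alpha^*]$ on every domain, but we do not prove it. Our argument needs $\|g_\alpha(x,\cdot)\|_2$ to be nearly maximal at the maximum points of $H_\alpha$, and this is the only use of the hypothesis of Theorem \ref{Thm2}. We also do not compute $K$, $\theta$ or $\eta$.

The number $|\Omega|+S(\alpha)$ is the concentration level of the problem. It appears in \cite{CC,Flucher} for $\alpha=0$, and in \cite{LuYang} and Yang \cite{YangJDE} for $\alpha>0$. Our test functions refine the ones of these papers; for related higher order expansions see Mancini-Martinazzi \cite{MM}, Thizy \cite{Thizy} and Ibrahim-Masmoudi-Nakanishi-Sani \cite{IMNS}. Thresholds are known for additive $L^p$ perturbations of the Moser-Trudinger functional, see Chen-Jiang-Lu-Zhu \cite{CJLZ} and, on $\R^2$, Guo-Liu \cite{GL}. In \cite{CJLZ} the functional is monotone in the parameter and the concentration level does not move. Here both $C_\alpha(\Omega)$ and $S(\alpha)$ increase with $\alpha$, so their growth rates have to be compared.

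We use the Euler-Lagrange equation in the form given in \cite{MT}. However, the pointwise blow-up analysis of that paper, based on Druet-Thizy \cite{DT}, takes place in a fixed domain. We replace it by two estimates which are uniform in $\Omega$. The first is the isoperimetric form of the Pohozaev inequality, as in Chanillo-Kiessling \cite{CK}. The second is a sharp logarithmic Hardy-Littlewood-Sobolev inequality for the kernel $g_a$, whose proof borrows Lieb's idea \cite{Lieb} of averaging over translates of a test function. Together they show that a solution with a large maximum lies strictly below the concentration level. For another use of entropy in the Moser-Trudinger problem, see Li-Sun \cite{LS}.

Section \ref{SectThm} derives both theorems from three propositions. The a priori bound is proved in Section \ref{SectBlow}, the Green's function estimates in Section \ref{SectGreen}, and the lower bound on $C_\alpha(\Omega)$ in Section \ref{SectTest}.

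\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{SectThm}
The statements are invariant under dilations, so \emph{we assume from now on that $\lambda_1=1$}. Except in Section \ref{SectTest}, the letters $C,c$ denote positive universal constants. We write
$$Q_a(w)=\int_\Omega(|\nabla w|^2-aw^2)dy\,,\qquad\cF_\alpha(u)=\int_\Omega\left(e^{4\pi u^2(1+\alpha\|u\|_2^2)}-1\right)dy\,,$$
and $c_0=4e^{-2\gamma_E}$. If $p_s$ is the Dirichlet heat kernel of $\Omega$, then $g_a=4\pi\int_0^\infty e^{as}p_s\,ds$ and
\begin{equation}\label{Heat}
\begin{split}
H_a(x)&=\log c_0+\int_0^\infty\left(4\pi e^{as}p_s(x,x)-\frac{e^{-s}}s\right)ds\,,\\
q_a(x)&:=\partial_aH_a(x)=4\pi\int_0^\infty se^{as}p_s(x,x)ds=\frac1{4\pi}\|g_a(x,\cdot)\|_2^2\,.
\end{split}
\end{equation}
Comparison with the Gaussian kernel and the spectral expansion give
\begin{equation}\label{HeatBd}
4\pi p_s(x,x)\le1/s\ \text{ for }s>0\,,\qquad4\pi p_s(x,x)\le e^{1-s}\ \text{ for }s\ge1\,.
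\end{equation}
Since $H_a\to-\infty$ at $\partial\Omega$, locally uniformly in $a$, we have $M'(a)=q_a(x)$ for some maximum point $x$ of $H_a$.

Let $\varrho\in[1/2,1]$, and let $u\ge0$ be a maximizer for \eqref{AD} with $4\pi$ replaced by $4\pi\varrho$. Then $v=\sqrt{4\pi\varrho(1+\alpha\|u\|_2^2)}\,u$ is smooth and, for some $\Lambda>0$, it solves
\begin{equation}\label{EL}
\begin{cases}
\Delta v=v\left(A+\Lambda e^{v^2}\right),\quad v>0\text{ in }\Omega\,,\quad v=0\text{ on }\partial\Omega\,,\\
\|\nabla v\|_2^2=4\pi\varrho(1+\sigma)\,,\quad\sigma=\dfrac{\alpha\|v\|_2^2}{\|\nabla v\|_2^2}\,,\quad A=\dfrac\alpha{1+2\sigma}\,.
\end{cases}
\end{equation}
For any solution of \eqref{EL} with $\Lambda>0$ and $0\le\alpha<1$, we set
$$m=\|v\|_2^2\,,\qquad F=\int_\Omega(e^{v^2}-1)dy\,,\qquad b=\frac\Lambda{4\pi}\int_\Omega v^2e^{v^2}dy\,.$$
We have $\sigma<1$ and $m\le\|\nabla v\|_2^2\le8\pi$. Testing the equation with $v$ and with the first eigenfunction gives
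\begin{equation}\label{Id}
b=\varrho\frac{(1+\sigma)^2}{1+2\sigma}\,,\qquad Q_\alpha(v)=4\pi\varrho(1-\sigma^2)\,,\qquad A+\Lambda<1\,.
\end{equation}
We shall use the following three facts:
\begin{itemize}
\item a solution of \eqref{EL} with $F\ge S(\alpha)$ satisfies $v\le K$, with $K$ universal (Proposition \ref{PropBound});
\item $S(\alpha)\ge\pi ec_0/(1-\alpha)$ (Proposition \ref{PropGreen});
\item $C_\alpha(\Omega)\ge|\Omega|+S(\alpha)$, strictly if \eqref{Crit} holds (Proposition \ref{PropTest}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm1}]
If $u$ is an extremal, so is $|u|$, and the associated $v$ has $F\ge S(\alpha)$. Hence $|u|\le v\le K$, which is (1). Moreover
\begin{equation}\label{Sandwich}
\frac{\pi ec_0}{1-\alpha}\le F\le e^{K^2}m\le8\pi e^{K^2}\,,
\end{equation}
so that $\alpha\le\theta$ for a universal $\theta<1$.

Next we show that
\begin{equation}\label{Strict}
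C_\alpha(\Omega)>|\Omega|+S(\alpha)\implies\alpha\in\cE\,,
\end{equation}
which gives (3). For $\varrho<1$, the integrands of the modified problem are bounded in $L^{1/\varrho}$ by \cite{AD}, so it has a nonnegative maximizer by Vitali's theorem. Its supremum increases to $C_\alpha(\Omega)$ as $\varrho\to1$. For $\varrho$ near $1$ the corresponding solutions of \eqref{EL} thus have $F\ge S(\alpha)$, and are bounded by $K$. By \eqref{Id} and elliptic estimates, a subsequence converges in $C^1(\bar\Omega)$, and the limit yields an extremal.

By \eqref{Strict}, $[0,\alpha_\sharp)\subset\cE$, so $\alpha_\sharp\le\theta$. As $M'$ is left continuous, \eqref{Crit} holds at $\alpha_\sharp$ too. The map $\alpha\mapsto C_\alpha(\Omega)$ is convex, hence continuous on $(0,1)$. Therefore \eqref{Strict} applies on $[0,\alpha_\sharp+\varepsilon]$ for some $\varepsilon>0$. By \eqref{Heat} and \eqref{HeatBd},
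$$q_{1/5}(x)\le\int_0^1e^{s/5}ds+\int_1^\infty se^{1-4s/5}ds\le e^{1/5}\left(1+\frac54+\frac{25}{16}\right)<5\,.$$
Thus $\alpha\sup q_\alpha<1$ for $\alpha$ near $1/5$, and $\alpha_\sharp>1/5$.

It remains to describe $\cE\cap[1/5,\theta]$. Let $\mathcal Z$ be the set of triples $(\alpha,\Lambda,v)$ in $[1/5,\theta]\times(0,1)\times C^{2,1/2}(\bar\Omega)$ which solve \eqref{EL} with $\varrho=1$ and $F\ge S(\alpha)$. Its projection on the first factor is $\cE\cap[1/5,\theta]$. Indeed, given such a triple, either \eqref{Strict} applies or $v/\|\nabla v\|_2$ is itself an extremal. The set $\mathcal Z$ is compact by the bound $v\le K$ and Schauder estimates: a limit has $v\not\equiv0$, hence $v>0$, and $\Lambda>0$ because $A<1$. So $\cE$ is compact.

The equations in \eqref{EL} are given by a real analytic Fredholm map, and $v>0$ is an open condition near a solution by Hopf's lemma. By the Lyapunov-Schmidt reduction, $\mathcal Z$ locally lies in a finite dimensional analytic manifold. There it is defined by finitely many analytic equations and by the conditions
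$$1/5\le\alpha\le\theta\,,\qquad F\ge\pi e^{1+H_\alpha(x)}\ \text{ for all }x\in\mathcal D\,.$$
Here $\mathcal D\subset\Omega$ is a finite union of closed disks containing the maximum points of all these $H_\alpha$.

The function $H_\alpha(x)$ is analytic in $(\alpha,x)\in(0,1)\times\Omega$. To see this, let $w=g_\alpha(x,\cdot)+\pi Y_0(\sqrt\alpha|x-\cdot|)$. It solves $\Delta w=\alpha w$ with boundary values analytic in $(\alpha,x)$, so its normal derivative is analytic in $(\alpha,x)$ too. Green's formula then expresses $w(x)=H_\alpha(x)-\log(c_0/\alpha)$ as an analytic boundary integral. Covering $\mathcal Z$ by finitely many compact coordinate balls, we see that $\cE\cap[1/5,\theta]$ is definable in the structure $\R_{\rm an}$ of restricted analytic functions. Every subset of $\R$ definable in $\R_{\rm an}$ is a finite union of points and intervals \cite{DvdD}. This proves (2).
\end{proof}

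For Theorem \ref{Thm2}, we compare the growth of $\cF_\alpha(u)$, for a fixed extremal $u$, with that of $S(\alpha)$.

\begin{Step}\label{StDeriv}
There is a universal $c_1>0$ with the following property, valid for every $\Omega$. Let $u$ be an extremal for some $\alpha>\alpha_\sharp$, and let $\ell=\frac d{ds}\log\cF_s(u)|_{s=\alpha}$. If $\ell\ge M'(\alpha)$, then $\ell\le(1-c_1)\sup_\Omega q_\alpha$.
\end{Step}

\begin{proof}[Proof of Step \ref{StDeriv}]
Let $v$ be associated with $|u|$. By \eqref{EL} and \eqref{Id},
\begin{equation}\label{Ell}
\ell=\frac{4\pi\|u\|_2^2}F\int_\Omega u^2e^{v^2}dy=\frac m{(1+2\sigma)\Lambda F}\,.
\end{equation}
Since \eqref{Crit} fails, $\alpha^2M'(\alpha)S(\alpha)>4\pi$. As $\ell\ge M'(\alpha)$, $F\ge S(\alpha)$ and $\alpha m=4\pi\sigma(1+\sigma)$, we obtain
$$\Lambda<\frac{\alpha^2m}{4\pi(1+2\sigma)}=\frac{\alpha\sigma(1+\sigma)}{1+2\sigma}\le\frac{2\alpha\sigma}{1+2\sigma}=\alpha-A\,.$$
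Thus $a:=A+\Lambda<\alpha$. Now write the equation as $(\Delta-a)v=\Lambda v(e^{v^2}-1)$. Green's representation, Minkowski's inequality, \eqref{Heat} and the Cauchy-Schwarz inequality give
$$m\le\frac{\Lambda^2}{4\pi}\sup_\Omega q_a\left(\int_\Omega v(e^{v^2}-1)dy\right)^2\le\Lambda bF\sup_\Omega q_\alpha\,.$$
With \eqref{Ell}, this means that $\ell\le\left(\frac{1+\sigma}{1+2\sigma}\right)^2\sup q_\alpha$. Finally $\sigma\ge m/(40\pi)\ge c$, by $\alpha>1/5$ and \eqref{Sandwich}.
\end{proof}

\begin{Step}\label{StSym}
Under the hypothesis of Theorem \ref{Thm2}, if $\eta$ is small enough, then $\sup_\Omega q_\alpha\le(1+C\sqrt\eta)M'(\alpha)$ for all $\alpha\in(\alpha_\sharp,\theta]$.
\end{Step}

\begin{proof}[Proof of Step \ref{StSym}]
Let $\Omega_1=R\,\Omega_0$, and mark the objects attached to $\Omega_1$ with an index $1$. The value $p^1_s(x,x)$ is the limit, as $N\to\infty$, of
$$\int_{\Omega_1^{N-1}}\Gamma(x-y_1)\Gamma(y_1-y_2)\cdots\Gamma(y_{N-1}-x)\,dy_1\cdots dy_{N-1}\,,$$
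where $\Gamma$ is the Gaussian kernel at time $s/N$. By the Brascamp-Lieb-Luttinger inequality \cite{BLL}, such an integral does not decrease when $\Omega_1$ is Steiner symmetrized about a line through $x$. Take this line parallel to one of the two axes. The symmetrized domain is then a translate of $\Omega_1$, and we find that $p_s^1(x,x)$ does not decrease when $x$ is projected orthogonally on that axis. Alternating the two projections, we get $p_s^1(x,x)\le p_s^1(0,0)$. By \eqref{Heat}, it follows that $M_1(a)=H^1_a(0)$ and $M_1'(a)=\max q^1_a$.

For small $\eta$ we have $\lambda_1(\Omega_1)\ge R^{-2}\ge(1+\theta)/2$. The analogue of \eqref{HeatBd} then gives $0\le M_1',M_1''\le C$ on $[0,\theta]$. Heat kernels increase with the domain, and the function $M$ of $\Omega_0$ is $a\mapsto M_1(a/R^2)-2\log R$. Hence $M_1-C\eta\le M\le M_1$ on $[0,\theta]$, and $q_\alpha\le M_1'(\alpha)$. By convexity,
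$$M'(\alpha)\ge\frac{M(\alpha)-M(\alpha-\sqrt\eta)}{\sqrt\eta}\ge M_1'(\alpha)-C\sqrt\eta\ge\sup_\Omega q_\alpha-C\sqrt\eta\,.$$
We conclude by noting that $M'(\alpha)>1/\alpha>1$, since \eqref{Crit} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Fix $\eta$ so small that $(1-c_1)(1+C\sqrt\eta)<1$. By Steps \ref{StDeriv} and \ref{StSym}, $\ell<M'(\alpha)$ for every extremal with $\alpha>\alpha_\sharp$. Consider the continuous nonnegative function
$$\Phi(\alpha)=\log\frac{C_\alpha(\Omega)-|\Omega|}{S(\alpha)}\,,\qquad0<\alpha<1\,.$$
If $\alpha\in\cE$ and $\alpha>\alpha_\sharp$, testing with an extremal at $\alpha$ shows that $\Phi(s)>\Phi(\alpha)$ for all $s<\alpha$ close to $\alpha$.

Let $\alpha_1\in[\alpha_\sharp,\alpha^*)$, and let $\alpha_2$ be the largest maximum point of $\Phi$ on $[\alpha_1,\alpha^*]$. Either $\Phi(\alpha_2)>0$ or $\alpha_2=\alpha^*$, so $\alpha_2\in\cE$ in both cases. The previous paragraph forces $\alpha_2=\alpha_1$, whence $\Phi(\alpha_1)>\Phi(\alpha^*)\ge0$. Together with Proposition \ref{PropTest}, this shows that \eqref{Strict} applies on all of $[0,\alpha^*)$. Finally $\Phi=0$ on $(\alpha^*,1)$ by Theorem \ref{Thm1}, and at $\alpha^*$ by continuity.
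\end{proof}

\section{Blow-up analysis on \eqref{EL}}\label{SectBlow}
\begin{prop}\label{PropBound}
There is a universal $K$ such that $v\le K$ whenever $v$ solves \eqref{EL} with $\alpha\in[0,1)$, $\varrho\in[1/2,1]$, $\Lambda>0$ and $F\ge S(\alpha)$.
\end{prop}

Suppose that there is a sequence of domains with $\lambda_1=1$, of parameters and of such solutions along which $\gamma:=\max v\to+\infty$. We omit the index of the sequence. Let
$$f(h)=h(A+\Lambda e^{h^2})\,,\qquad P(h)=Ah^2+\Lambda e^{h^2}\,,$$
so that $P'=2f$. For $0\le h\le\gamma$, define
$$V(h)=|\{v>h\}|\,,\quad\kappa(h)=\frac1{4\pi}\int_{\{v>h\}}f(v)dy\,,\quad E(h)=\frac1{4\pi}\int_{\{v<h\}}|\nabla v|^2dy\le2\,.$$
Moser's inequality \cite{Moser} states that $\int_U\exp(4\pi w^2/\|\nabla w\|_2^2)dy\le C|U|$ for every bounded open $U$ and every nonzero $w\in H^1_0(U)$. Apply it to $(\min(v,h)-1)^+$ on $U=\{v>1\}$. Since $|U|\le m\le8\pi$, we get
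\begin{equation}\label{Vol}
V(h)\le C\exp\left(-(h-1)^2/E(h)\right)\quad\text{for }1<h<\gamma\,.
\end{equation}
In particular $\int_\Omega v^2e^{v^2}dy\le me^{\gamma^2/4}+\gamma^2e^{\gamma^2}V(\gamma/2)\le e^{(1-c)\gamma^2}$. As $b\ge1/2$, this gives
\begin{equation}\label{LambdaLow}
\Lambda e^{\gamma^2}\ge e^{c\gamma^2}\,.
\end{equation}

\begin{Step}\label{StFlux}
We have $E(h)=\int_0^h\kappa$ and
\begin{equation}\label{Poho}
\kappa(h)^2\ge\frac1{4\pi}\int_{\{v>h\}}(P(v)-P(h))dy\,.
\end{equation}
Moreover $\gamma\kappa(h)\ge1-o(1)$, uniformly for $0\le h\le\gamma-1$.
\end{Step}

\begin{proof}[Proof of Step \ref{StFlux}]
Since $\Delta v>0$, the critical set of $v$ has measure zero. By the coarea formula, $V$ and $\kappa$ are absolutely continuous and, for almost every $h$,
$$-V'=\int_{\{v=h\}}\frac1{|\nabla v|}\,,\qquad4\pi\kappa=\int_{\{v=h\}}|\nabla v|\,,\qquad4\pi\kappa'=fV'\,.$$
The second identity gives $E'=\kappa$. The isoperimetric and Cauchy-Schwarz inequalities give $V\le-\kappa V'$, that is,
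\begin{equation}\label{Iso}
-2\kappa\kappa'\ge P'V/(4\pi)\,.
\end{equation}
Integrating from $h$ to $\gamma$ yields \eqref{Poho}.

On $[1,\gamma]$ we have $f\le\gamma P$. Hence \eqref{Poho} implies $\kappa\le\gamma(\kappa^2+PV/(4\pi))$ there. With $\psi=1/\gamma-\kappa$, this reads $V/(4\pi)\ge\kappa\psi/P$, and \eqref{Iso} becomes $\psi'\ge\frac{P'}{2P}\psi$. So $\psi/\sqrt P$ is nondecreasing on $[1,\gamma]$. Since $\kappa(\gamma)=0$,
$$1-\gamma\kappa(\gamma-1)\le\sqrt{P(\gamma-1)/P(\gamma)}\,,$$
and the right-hand side tends to $0$ by \eqref{LambdaLow}. We conclude because $\kappa$ is decreasing.
\end{proof}

\begin{Step}\label{StSmall}
We have $\sigma\to0$ and, for large $\gamma$,
\begin{equation}\label{Tiny}
e^{\gamma^2/4}V(\gamma/2)\le e^{-\gamma^2/5}\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StSmall}]
Fix $\tau\in(0,1)$. Step \ref{StFlux} gives $E(\gamma)-E(\tau\gamma)\ge1-\tau-o(1)$. Using $Q_\alpha(\min(v,\tau\gamma))\ge0$, \eqref{Id} and \eqref{Vol}, we get
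$$4\pi(1-\sigma^2)\ge Q_\alpha(v)\ge4\pi\left(E(\gamma)-E(\tau\gamma)\right)-\gamma^2V(\tau\gamma)\ge4\pi(1-\tau)-o(1)\,.$$
As $\tau$ is arbitrary, $\sigma\to0$. Then $E(\gamma)\le1+o(1)$, so $E(\gamma/2)\le1/2+o(1)$. Now \eqref{Vol} gives $V(\gamma/2)\le e^{-\gamma^2/2+o(\gamma^2)}$.
\end{proof}

From now on $h=\gamma/2$, $W=\{v>h\}$ and $n=\lfloor\gamma/4\rfloor$. We set
$$Z=\int_We^{v^2}dy\,,\qquad\nu=\frac{e^{v^2}}Z\mathbf 1_W\,,\qquad I=\frac{\Lambda Z}{4\pi}\,,$$
$$X=\int_\Omega v^2\nu\,dy\,,\qquad Y=\int_\Omega v\nu\,dy\,,\qquad T=\frac1Z\int_{\Omega\setminus W}v^2e^{v^2}dy\,.$$
Then $b=I(X+T)$ and $\int\nu\log\nu\,dy=X-\log Z$. Since $e^t-1\le te^t$, we also have $F\le Z(1+T)$.

\begin{Step}\label{StKey}
For large $\gamma$ we have $I\ge1/(3\gamma^2)$ and
\begin{equation}\label{Key}
T-\log(1+T)+\sigma^3X\le Ce^{-n/2}\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StKey}]
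By definition, $0\le\kappa(h)-IY\le\gamma V(h)$. By Step \ref{StFlux}, $1/(2\gamma)\le\kappa(h)\le E(h)/h\le4/\gamma$. With \eqref{Tiny} and $Y\le\gamma$, we get $I\ge1/(3\gamma^2)$, and then $X+T=b/I\le4\gamma^2$. By \eqref{Poho},
$$I^2Y^2\ge\kappa(h)^2-8V(h)\ge I-e^{h^2}V(h)-8V(h)\,.$$
Dividing by $I^2$ and using \eqref{Tiny}, we obtain
\begin{equation}\label{YLow}
Y^2\ge(1-Ce^{-n})\frac{X+T}b\,.
\end{equation}
Let $a=\min(\alpha,1-e^{-n})$, so that $Q_a(v)\le Q_\alpha(v)+e^{-n}m$. By \eqref{Id},
\begin{equation}\label{Cancel}
\frac{b\,Q_a(v)}{4\pi}\le\frac{(1+\sigma)^2(1-\sigma^2)}{1+2\sigma}+Ce^{-n}=1-\sigma^3\,\frac{2+\sigma}{1+2\sigma}+Ce^{-n}\,.
\end{equation}
Note that $2+\sigma\ge1+2\sigma$. By \eqref{Tiny}, $|W|\le e^{-3n^2}$, so Proposition \ref{PropGreen} below applies to $\nu$ and $v$. Combining it with \eqref{YLow} and \eqref{Cancel} gives
$$(X+T)(1+\sigma^3)-C\gamma^2e^{-n}\le\frac{4\pi Y^2}{Q_a(v)}\le X-\log Z+\log S(a)+Ce^{-n/2}\,.$$
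Since $S(a)\le S(\alpha)\le F\le Z(1+T)$, \eqref{Key} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBound} (ended)]
As $X\ge\gamma^2/4$, \eqref{Key} shows that $\sigma\gamma^2\le1$ and $T\le Ce^{-n/4}$ for large $\gamma$. Let $w=(v-1/\gamma)^+$. Since $\|\nabla w\|_2^2\le4\pi(1+\sigma)$, we have
$$v^2\le w^2+2\le\frac{w^2}{1+\sigma}+\sigma\gamma^2+2\le\frac{4\pi w^2}{\|\nabla w\|_2^2}+3\quad\text{in }W\,.$$
Moser's inequality on $\{v>1/\gamma\}$ then gives $Z\le CV(1/\gamma)\le C\gamma^2m$. Also $Z\ge4\pi I\ge\gamma^{-2}$, because $\Lambda<1$. Therefore
$$T\ge\frac{m-\gamma^2V(h)}Z\ge\frac c{\gamma^2}-\gamma^4V(h)\,.$$
In view of \eqref{Tiny}, this contradicts $T\le Ce^{-n/4}$.
\end{proof}

\section{Uniform estimates on the Green's function}\label{SectGreen}
\begin{prop}\label{PropGreen}
For $0\le a<1$, we have
\begin{equation}\label{MLow}
M(a)\ge\log\frac{c_0}{1-a}\,.
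\end{equation}
Moreover, there are universal $n_0$ and $C$ with the following property. Let $n\ge n_0$ be an integer, let $0\le a\le1-e^{-n}$, and let $\nu$ be a bounded probability density on $\Omega$ which vanishes outside a set of measure at most $e^{-3n^2}$. Then, for all nonzero $w\in H^1_0$,
\begin{equation}\label{HLS}
\frac{4\pi}{Q_a(w)}\left(\int_\Omega w\nu\,dy\right)^2\le\int_\Omega\nu\log\nu\,dy+\log S(a)+Ce^{-n/2}\,.
\end{equation}
\end{prop}

For $\mu>0$, let $k_\mu(z)=2K_0(\sqrt\mu|z|)$, where $K_0$ is the modified Bessel function. This kernel is positive and radially decreasing, $(\Delta+\mu)k_\mu=4\pi\delta_0$ in $\R^2$, and $g_{-\mu}(x,y)\le k_\mu(x-y)$. We have
\begin{equation}\label{Bessel}
k_\mu(z)=\log\frac{c_0}{\mu|z|^2}+O(\sqrt\mu|z|)\quad\text{for }\sqrt\mu|z|\le1\,,
\end{equation}
and the resolvent identity gives
\begin{equation}\label{kk}
\frac1{4\pi}\int_{\R^2}k_\mu^2=\frac1\mu\,,\qquad\frac1{4\pi}\int_{\R^2}k_\mu k_{\mu'}=\frac{\log(\mu/\mu')}{\mu-\mu'}\,.
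\end{equation}
Functions vanishing on $\partial\Omega$ are extended by $0$ outside $\Omega$.

\begin{Step}\label{StRobin}
Let $\chi\in C^1(\bar\Omega)$ vanish on $\partial\Omega$. For $a<1$, $\mu>0$ and $x\in\Omega$,
\begin{equation}\label{Robin}
\chi(x)^2\left(\log\frac{c_0}\mu-H_a(x)\right)\le\frac1{4\pi}\int_\Omega k_\mu(x-y)^2\left(|\nabla\chi|^2-(a+\mu)\chi^2\right)dy\,.
\end{equation}
Moreover, \eqref{MLow} holds.
\end{Step}

\begin{proof}[Proof of Step \ref{StRobin}]
Let $\omega_r$ be the uniform probability measure on a small circle $\partial B_r(x)$. Set $k^r=k_\mu*\omega_r$ and $g^r=\int g_a(\cdot,y)d\omega_r(y)$. Integrating by parts,
\begin{align*}
0\le Q_a(\chi k^r-\chi(x)g^r)={}&\int_\Omega(k^r)^2\left(|\nabla\chi|^2-(a+\mu)\chi^2\right)dy\\
&+4\pi\int\left[(\chi^2-2\chi(x)\chi)k^r+\chi(x)^2g^r\right]d\omega_r\,.
\end{align*}
On the circle, $k^r=\log\frac{c_0}{\mu r^2}+o(1)$, $g^r=\log\frac1{r^2}+H_a(x)+o(1)$ and $\chi=\chi(x)+O(r)$. Letting $r\to0$ gives \eqref{Robin}.

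For $x\notin\bar\Omega$, the right-hand side of \eqref{Robin} equals $Q_a(\chi k_\mu(x-\cdot))/(4\pi)\ge0$. Take for $\chi$ the first eigenfunction and $\mu=1-a$. Then the integral of the right-hand side over $x\in\R^2$ is zero, and \eqref{MLow} follows.
\end{proof}

Now let $n$ be large, $0\le a\le1-e^{-n}$ and $e^{n^2}\le\mu\le e^{2n^2}$. Consider
\begin{equation}\label{DefD}
\begin{split}
D_\mu(x,y)=g_a(x,y)-g_{-\mu}(x,y)&=4\pi\int_0^\infty(e^{as}-e^{-\mu s})p_s(x,y)ds\\
&=\frac{a+\mu}{4\pi}\int_\Omega g_{-\mu}(x,z)g_a(z,y)dz\,.
\end{split}
\end{equation}
This kernel is nonnegative, continuous on $\bar\Omega^2$, zero on the boundary and positive semidefinite. In particular $2D_\mu(x,y)\le D_\mu(x,x)+D_\mu(y,y)$. Setting $t_\mu=\max_xD_\mu(x,x)$, we get
\begin{equation}\label{Split}
g_a(x,y)\le k_\mu(x-y)+t_\mu\,.
\end{equation}
We want to show that
$$\xi_\mu:=t_\mu+\log\frac{c_0}\mu-M(a)$$
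is small. With $N_\mu=\log(c_0/\mu)-H_{-\mu}\ge0$, we have
\begin{equation}\label{Diag}
D_\mu(x,x)=H_a(x)-\log\frac{c_0}\mu+N_\mu(x)\,.
\end{equation}
Hence $\xi_\mu\ge0$. By \eqref{MLow}, $\xi_\mu\le t_\mu-\log\mu$. By \eqref{HeatBd} and \eqref{DefD}, $t_\mu\le C(\log\mu+e^n)$. Altogether,
\begin{equation}\label{Crude}
n^2\le t_\mu\le Ce^n\,,\qquad0\le\xi_\mu\le Ce^n\,.
\end{equation}

\begin{Step}\label{StIter}
If $e^{n^2+n}\le\mu\le e^{2n^2}$ and $\mu'=e^{-n}\mu$, then $\xi_\mu\le\frac Cn\xi_{\mu'}+Ce^{-n/2}$.
\end{Step}

\begin{proof}[Proof of Step \ref{StIter}]
Let $x$ be such that $D_\mu(x,x)=t_\mu$. Let $\chi=\frac\mu{4\pi}\int_\Omega g_{-\mu}(\cdot,y)dy$. Then $(\Delta+\mu)\chi=\mu$ in $\Omega$, $\chi=0$ on $\partial\Omega$ and $0\le\chi\le1$. Insert \eqref{Split} in the last expression of \eqref{DefD}, first with $\mu$ and then with $\mu'$. By \eqref{kk} and \eqref{Crude},
\begin{align}
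D_\mu(z,z)&\le(1+1/\mu)(t_\mu\chi(z)+1)\quad\text{for all }z\in\Omega\,,\label{Chi1}\\
t_\mu&\le t_{\mu'}\chi(x)+n+Ce^{-n/2}\,.\label{Chi2}
\end{align}
Since $t_{\mu'}+n-t_\mu=\xi_{\mu'}-\xi_\mu$ and $t_{\mu'}\ge n^2$, \eqref{Chi2} gives
\begin{equation}\label{Chi3}
n^2(1-\chi(x))\le\xi_{\mu'}+Ce^{-n/2}\,.
\end{equation}
We now look for a point near $x$ where $D_\mu$ is almost maximal and $N_\mu$ is small. Let $B=B_r(x)$ with $r^2=e^{-n}/\mu$. This ball need not lie in $\Omega$.

The function $d=D_\mu(x,\cdot)$ satisfies $\Delta d=ad+(a+\mu)g_{-\mu}(x,\cdot)$ in $\Omega$. It is nonnegative and vanishes on $\partial\Omega$, so $\Delta d\le t_\mu+2\mu k_\mu(x-\cdot)$ weakly in $\R^2$. The mean value inequality gives
$$t_\mu-\frac1{|B|}\int_Bd\,dy\le\frac1{4\pi}\int_B\log\frac{r^2}{|x-y|^2}\left(t_\mu+2\mu k_\mu(x-y)\right)dy\le Cne^{-n}\,.$$
As $2d(z)\le t_\mu+D_\mu(z,z)$, it follows that
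\begin{equation}\label{Mean1}
\frac1{|B|}\int_B\left(t_\mu-D_\mu(z,z)\right)dz\le Cne^{-n}\,.
\end{equation}

Next, $\chi^2$ is $C^1$ across $\partial\Omega$, and
$$(\Delta+\mu)\frac{\chi^2}2=\mu\left(\chi-\frac{\chi^2}2\right)-|\nabla\chi|^2\le\frac\mu2-|\nabla\chi|^2\quad\text{in }\R^2\,.$$
Convolving with $k_\mu/(4\pi)$, whose integral is $1/\mu$, we obtain
\begin{equation}\label{ChiEn}
\frac1{4\pi}\int_\Omega k_\mu(x-y)|\nabla\chi|^2dy\le\frac{1-\chi(x)^2}2\le1-\chi(x)\,.
\end{equation}
Moreover, for all $y$,
\begin{equation}\label{kMean}
\frac1{|B|}\int_Bk_\mu(z-y)^2dz\le Cn\,k_\mu(x-y)\,.
\end{equation}
Indeed, if $|x-y|\le2r$, then \eqref{Bessel} shows that the left-hand side is at most $Cn^2$ and that $k_\mu(x-y)\ge cn$. If $|x-y|>2r$ and $z\in B$, then $k_\mu(z-y)\le Cn$ and $k_\mu(z-y)\le Ck_\mu(x-y)$. The last bound holds because $K_0(s/2)\le CK_0(s)$ for $s\le2$ and $K_0(s-1)\le CK_0(s)$ for $s\ge2$.

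Apply \eqref{Robin} with $-\mu$ in place of $a$, at each point $z\in B\cap\Omega$. By \eqref{kMean} and \eqref{ChiEn},
\begin{equation}\label{Mean2}
\frac1{|B|}\int_{B\cap\Omega}\chi^2N_\mu\,dz\le Cn(1-\chi(x))\,.
\end{equation}
The integrands in \eqref{Mean1} and \eqref{Mean2} are nonnegative. By Markov's inequality, there is $z\in B$ at which both are at most three times the corresponding bounds. For large $n$ we then have $D_\mu(z,z)\ge t_\mu-1$. So $z\in\Omega$, and $\chi(z)\ge1/2$ by \eqref{Chi1}. Using $M(a)\ge H_a(z)$ and \eqref{Diag}, we get
$$\xi_\mu\le t_\mu-D_\mu(z,z)+N_\mu(z)\le Cne^{-n}+Cn(1-\chi(x))\,.$$
The step now follows from \eqref{Chi3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGreen} (ended)]
For large $n$, the factor $C/n$ in Step \ref{StIter} is at most $e^{-2}$. Iterate this step $n$ times, starting from $\mu'=e^{n^2}$. By \eqref{Crude}, we obtain $\xi_\mu\le Ce^{-n/2}$ for $\mu=e^{2n^2}$.

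Let $\nu^*$ be the symmetric decreasing rearrangement of $\nu$. On its support, $\sqrt\mu|x-y|\le Ce^{-n^2/2}$. By \eqref{Split}, the Riesz rearrangement inequality and \eqref{Bessel},
$$\iint g_a(x,y)\nu(x)\nu(y)\,dxdy\le\iint\log\frac1{|x-y|^2}\,\nu^*(x)\nu^*(y)\,dxdy+M(a)+Ce^{-n/2}\,.$$
By the sharp logarithmic Hardy-Littlewood-Sobolev inequality \cite{Beckner,CL}, the integral on the right is at most $\int\nu^*\log\nu^*\,dy+1+\log\pi$, and $\nu^*$ has the same entropy as $\nu$. By the Cauchy-Schwarz inequality for $Q_a$, the integral on the left is at least the left-hand side of \eqref{HLS}. This proves \eqref{HLS}.
\end{proof}

\section{Test functions}\label{SectTest}
\begin{prop}\label{PropTest}
For all $\alpha\in[0,1)$ we have $C_\alpha(\Omega)\ge|\Omega|+S(\alpha)$. The inequality is strict if \eqref{Crit} holds.
\end{prop}

\begin{proof}
Here the constants may depend on $\Omega$ and $\alpha$. Let $x_0$ be a maximum point of $H_\alpha$ such that $q_\alpha(x_0)=M'(\alpha)$. Write $q=M'(\alpha)$, $\beta=\alpha q$ and $S=S(\alpha)$. For small $\varepsilon>0$, let $B=B_{\sqrt\varepsilon}(x_0)$ and
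$$L(y)=\log\left(1+\frac{|y-x_0|^2}{\varepsilon^2}\right),\quad\omega=\frac{e^{-2L}}{\pi\varepsilon^2}\,,\quad U=\int_\Omega g_\alpha(\cdot,y)\omega(y)dy\,,\quad t=\int_\Omega U\omega\,dy\,.$$
The function $\omega$ is a probability density on $\R^2$, and its mass outside $B$ is at most $\varepsilon$. Under $\omega$, the variable $L$ is exponential with mean $1$. Thus the first, second and fourth moments of $1-L$ are $0$, $1$ and $9$.

The kernels $g_\alpha(x,y)+\log|x-y|^2$ and $\int g_\alpha(x,z)g_\alpha(z,y)dz$ are Lipschitz near $(x_0,x_0)$, and the second one is bounded on $\Omega^2$. Also $\int_{\R^2}\log|\cdot-y|^2\omega(y)dy=\log\varepsilon^2+L$ and $0\le U\le C\log(1/\varepsilon)$. It follows that
\begin{gather*}
t=\log\varepsilon^{-2}+M(\alpha)-1+O(\sqrt\varepsilon)\,,\qquad U=t+1-L+O(\sqrt\varepsilon)\ \text{ in }B\,,\\
\|U\|_2^2=4\pi q+O(\sqrt\varepsilon)\,,\qquad\|\nabla U\|_2^2=4\pi t+\alpha\|U\|_2^2\,.
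\end{gather*}
For $u=U/\|\nabla U\|_2$ we then have $4\pi u^2(1+\alpha\|u\|_2^2)=U^2/\tau$, where
$$\tau=\frac{(t+\beta)^2}{t+2\beta}+O(\sqrt\varepsilon)=t+\frac{\beta^2}t-\frac{2\beta^3}{t^2}+O(t^{-3})\,.$$
In $B$, write $U^2/\tau=2U-\tau+(U-\tau)^2/\tau$, and note that
$$e^{2U-\tau}=Se^{t-\tau}\omega\left(1+O(\sqrt\varepsilon)\right).$$
We use $e^s\ge1+s+s^2/2$ for $s=(U-\tau)^2/\tau$ in $B$, and $e^s-1\ge s$ for $s=U^2/\tau$ outside $B$. This gives
\begin{align*}
\cF_\alpha(u)&\ge Se^{t-\tau}\left(1+\frac1t+\frac9{2t^2}\right)+\frac{4\pi q}t+O(t^{-3})\\
&=S+\frac{S(1-\beta^2)+4\pi q}t+\frac S{t^2}\left(\frac92-\beta^2+2\beta^3+\frac{\beta^4}2\right)+O(t^{-3})\,.
\end{align*}
The coefficient of $t^{-2}$ is at least $4S$, and the coefficient of $t^{-1}$ is nonnegative exactly when \eqref{Crit} holds. Since $t\to+\infty$ as $\varepsilon\to0$, both assertions follow.
\end{proof}

\end{document}
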